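# Delay-pinned pulsations create laser chimeras at any amplitude-phase coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that identical semiconductor lasers sharing one external mirror possess permanent chimera states when the carriers are sufficiently slow. The result holds for every number $Z\ge3$ of lasers, every size of the coherent domain, every pump above threshold and every linewidth enhancement factor $\alpha$. It includes $\alpha=0$, so amplitude-phase coupling is not necessary for chimeras in this network. One group of lasers synchronizes exactly, while the others pulsate at pairwise different frequencies with arbitrarily small mutual coherence. For every $\alpha\neq0$ we also prove that independent random initial conditions produce a chimera with probability at least $1-(Z+2)2^{-Z}$, up to an arbitrarily small error.

---

Identical oscillators with symmetric coupling can divide into a synchronized and a desynchronized population. These chimera states were discovered in nonlocally coupled phase oscillators [1,2] and later found under global coupling [3,4]. Since chimeras in finite networks can be long transients [5], simulation alone does not establish their permanence. Definitions based on mean frequencies have made proofs possible for small networks of phase oscillators [6,7].

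For lasers, Böhm, Zakharova, Schöll and Lüdge [8] found chimeras numerically in a globally coupled Lang-Kobayashi network, with as few as four lasers and from random initial phases. Their chimera region disappeared as $\alpha$ was reduced, and they concluded that amplitude-phase coupling is necessary. Röhm, Böhm and Lüdge [9] then found periodic and quasiperiodic four-laser chimeras at $\alpha=2.5$, without detectable multistability. Related states have been simulated in large arrays [10] and observed in optoelectronic oscillators [11]. We know of no existence proof for the network of Ref. [8], and of no chimera in it at $\alpha=0$.

Here we supply both. Our starting point is a known property of a single class B laser. Its relaxation oscillation is a weakly damped Toda oscillation [12], and delayed feedback splits it into coexisting periodic branches [13]; Ref. [14] proves similar coexistence for a Duffing oscillator. We place different lasers on different branches. Averaging then weakens their interaction, an idea used for phase oscillator populations in Ref. [7]. The main difficulty is to keep several lasers exactly synchronized at the same time.

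We consider the equations of Ref. [8],

$$\frac{dE_j}{dt}=(1+i\alpha)N_jE_j+\kappa e^{iC}\sum_{k=1}^ZE_k(t-\tau),\tag{1}$$

$$T\frac{dN_j}{dt}=p-N_j-(1+2N_j)|E_j|^2 .\tag{2}$$

Here $E_j$ is the field, $N_j$ the inversion, $p>0$ the excess pump and $T$ the ratio of carrier to photon lifetime. The feedback has strength $\kappa$, delay $\tau$ and total phase $C$ (equal to $2C_p$ in Ref. [8]). From now on time is measured in units of $1/\omega_R$, where $\omega_R=\sqrt{2p/T}$. We set

$$E_j=\sqrt p\,e^{(1+i\alpha)x_j+i\varphi_j},\quad N_j=\omega_Ry_j,\quad \epsilon=\frac{\kappa}{\omega_R},\quad\gamma=\frac1{\kappa T},\quad\ell=\omega_R\tau .$$

With $Q_j=e^{iC}\sum_kE_k(t-\ell)/E_j(t)$, Eqs. (1) and (2) become exactly

$$\begin{aligned}\dot x_j&=y_j+\epsilon\,\mathrm{Re}\,Q_j,\qquad \dot\varphi_j=\epsilon\,\mathrm{Im}[(1-i\alpha)Q_j],\\ \dot y_j&=\tfrac12(1-e^{2x_j})-\epsilon\gamma y_j(1+2pe^{2x_j}).\end{aligned}\tag{3}$$

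For $\epsilon=0$ each laser conserves $H=y^2/2+V(x)$, where $V=(e^{2x}-1-2x)/4$. The orbit of energy $H>0$ has period $P$ and frequency $\Omega(H)=2\pi/P$. Let $\theta$ be its uniformly rotating angle, with $\theta=0$ at the intensity maximum, and let $\langle\cdot\rangle$ be the mean over $\theta$. Then $x$ is even in $\theta$ and $\langle e^{2x}\rangle=1$. For $\epsilon>0$,

$$\dot H_j=\epsilon\left[\tfrac12(e^{2x_j}-1)\,\mathrm{Re}\,Q_j-\gamma y_j^2(1+2pe^{2x_j})\right].\tag{4}$$

We call a solution a *chimera* with coherent domain $\mathcal S$, where $2\le|\mathcal S|\le Z-1$, if it has three properties.

1. Differences of fields and of inversions within $\mathcal S$ decay exponentially.
2. For two lasers not both in $\mathcal S$, the states $(|E_j|,N_j)$ remain a positive distance apart.
3. The lasers outside $\mathcal S$ pulsate forever, with pairwise disjoint frequency intervals.

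The frequency interval of laser $j$ is the set of limit points of $t^{-1}\arg(x_j-iy_j)$, with the argument followed continuously. This applies the notion of Refs. [7,15] to the pulsation phase.

**Theorem 1.** *Let $\alpha\in\mathbb R$, $p>0$, $Z\ge3$, $2\le m\le Z-1$ and $\eta>0$. There are $T_0$ and a nonempty open set $\mathcal O$ of pairs $(\gamma,C)$, $\gamma>0$, with the following property. If $T\ge T_0$, $(\gamma,C)\in\mathcal O$ and $T^{0.51}\le\tau\le T^{0.52}$, then a nonempty open set of initial histories produces chimeras with $|\mathcal S|=m$. The coherent domain also pulsates, at a frequency different from all the others. For two lasers not both in $\mathcal S$, the long-time correlation coefficients of their intensities and of their inversions are below $\eta$ in modulus. So is their fringe visibility*

$$\left|\overline{E_jE_k^*}\right|\Big/\left(\overline{|E_j|^2}\;\overline{|E_k|^2}\right)^{1/2},$$

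*where the bars denote time averages.*

**Theorem 2.** *Let $\alpha\ne0$, $p>0$, $Z\ge3$ and $\eta>0$. Choose $C=\frac\pi2\,\mathrm{sgn}\,\alpha$ and $\gamma(1+2p)=|\alpha|(Z+\frac12)$. Let the lasers be uncoupled for $t<0$. At $t=0$, draw all $\varphi_j$ uniformly from the circle and all $\ln(\ell H_j)$ uniformly from $[-L,L]$, independently; the $\theta_j$ are arbitrary. Take $L$ large, then $\ell\in2\pi\mathbb N$ large, then $\epsilon$ small. With probability at least $1-\eta$, properties 1–3 hold with $\mathcal S=\{j:\ell H_j(0)<1\}$. A chimera therefore forms with probability at least $1-(Z+2)2^{-Z}-\eta$.*

To prove Theorem 1, we divide the lasers into groups $g=0,\dots,Z-m$, of sizes $m_0=m$ and $m_g=1$ for $g\ge1$. With $u=e^{(1+i\alpha)x}$, define the following functions of $H$:

$$c=\langle u\rangle,\qquad h=\langle1/u\rangle,\qquad D=\langle y^2(1+2pe^{2x})\rangle,$$

$$S^-(\psi)=\langle u(\theta-\psi)/u(\theta)\rangle,\qquad S^+(\psi)=\langle u(\theta-\psi)u^*(\theta)\rangle .$$

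Both $S^\pm$ are even in $\psi$. A subscript $g$ means evaluation at $H_g$.

Suppose that the delay shifts $\theta_g$ by $\psi_g$, and put $\chi_g=\varphi_g-\varphi_1$. Averaged over independent angles $\theta_g$, the quantities $Q_g$ and $e^{2x_g}Q_g$ become

$$W_g=\rho_gh_g+m_ge^{iC}S_g^-(\psi_g),\qquad Y_g=\rho_gc_g^*+m_ge^{iC}S_g^+(\psi_g),\tag{5}$$

where $\rho_g=e^{iC}\sum_{k\ne g}m_kc_ke^{i(\chi_k-\chi_g)}$. The mean values of $\dot H_g/\epsilon$ and $\dot\varphi_g/\epsilon$ are thus

$$G_g=\tfrac12\mathrm{Re}(Y_g-W_g)-\gamma D_g,\qquad\Phi_g=\mathrm{Im}[(1-i\alpha)W_g].\tag{6}$$

Treating $H$, $\psi$ and $\chi$ as independent variables, we call a configuration *admissible* if it satisfies four conditions.

- **(A1)** $G_g=0$ and $\Phi_g=\Phi_1$ for all $g$.
- **(A2)** $\partial_\psi G_g\ne0$ for all $g$.
- **(A3)** After $\psi$ is eliminated by $G=0$ at fixed $H$, all eigenvalues of the Jacobian of $\chi\mapsto(\Phi_g-\Phi_1)_{g\ne1}$ have negative real part.
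- **(A4)** $-2\,\mathrm{Re}\,W_0-\gamma(1+2p)<\lambda<0$, where

$$\lambda=-\mathrm{Re}[(1-i\alpha)W_0]-\frac{\partial_\psi\Phi_0}{2\,\partial_\psi G_0}\,\mathrm{Im}(Y_0-W_0).\tag{7}$$

**Proposition.** *If an admissible configuration with all $|c_g|^2<\eta$ exists for $\gamma=0$ and some $C$, then the conclusion of Theorem 1 holds.*

*Proof.* By (A2), (A3) and the implicit function theorem, admissibility persists under small changes of $H$, $\gamma$ and $C$. The function $\Omega$ is analytic and nonconstant (see the Lemma below). We may therefore choose energies $H_g^\circ$ with $\Omega'(H_g^\circ)\neq0$ whose frequency vector $\Omega^\circ$ is Diophantine. In particular, these energies are distinct.

Reversing $\psi_g$ preserves admissibility and reverses $\partial_\psi G_g$. So we can also arrange

$$\Omega'(H_g^\circ)\,\partial_\psi G_g<0\quad\text{for all }g.\tag{8}$$

Keep $H^\circ$ fixed and let $\mathcal O$ be a small ball of nearby $(\gamma,C)$ with $\gamma>0$. All estimates below are uniform on $\mathcal O$. As $T\to\infty$ we have $\epsilon\to0$, and the assumed range of $\tau$ gives $\ell^{-50}=O(\epsilon)$ and $\ell=O(\epsilon^{-1/25})$.

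*Step 1: slow variables.* Replace $H_g$ by the coordinate $\psi_g=\ell\Omega(H_g)-2\pi n_g$. The integer $n_g$ is chosen so that $\psi_g$ is bounded at $H_g^\circ$. For bounded $\psi_g$, both $H_g-H_g^\circ$ and its derivatives in $\psi_g$ are $O(1/\ell)$. Put $s=(\psi,\chi)$. The averaged vector field

$$X(s)=\left(\ell\,\Omega'(H_g)G_g,\ \Phi_g-\Phi_1\right)$$

has a zero $s_\ell$ within $O(1/\ell)$ of the admissible $(\psi,\chi)$.

Consider a history in which each group is synchronized, $s=s_\ell$, the $\varphi_g$ are constant, and $\dot\theta_g=\Omega(H_g)$. Our open set consists of all histories within $\epsilon^3$ of this one, in the coordinates $(H,\theta,\varphi)$.

Choose a reference laser in group 0, and let $d$ collect the deviations of the other lasers of that group from it. We work on the maximal time interval on which

$$|s-s_\ell|\le\epsilon^{3/4},\qquad|d|\le\epsilon^2,\tag{9}$$

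and show that equality is never reached.

On this interval $\dot H$, $\dot\varphi$ and $\dot\theta-\Omega(H)$ are $O(\epsilon)$. Hence the delayed values of $(H_g,\theta_g,\varphi_g)$ equal $(H_g,\theta_g-\psi_g,\varphi_g)$ up to $O(\epsilon\ell^2)$, with angles taken modulo $2\pi$. Therefore

$$\dot s=\epsilon\Lambda\left[f(s,\theta)+O(\epsilon\ell^2)\right].$$

Here $\Lambda$ multiplies the $\psi$ components by $\ell$, the function $f$ has uniformly bounded derivatives, and $\Lambda\langle f\rangle=X$.

*Step 2: averaging.* Let $\partial_\circ=\Omega^\circ\cdot\partial_\theta$, which is invertible on smooth functions of zero mean. Let $\omega=\Omega(H)-\Omega^\circ=O(1/\ell)$. For any such $f$, put

$$U_f=\sum_{r=0}^{49}(-\omega\cdot\partial_\theta)^r\,\partial_\circ^{-r-1}(f-\langle f\rangle).$$

This function has zero mean and is bounded together with its derivatives. Applying $\partial_\circ+\omega\cdot\partial_\theta$ makes the sum telescope to $f-\langle f\rangle+O(\ell^{-50})$. Since $\dot s=O(\epsilon\ell)$, along the solution we have

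$$\dot U_f=f-\langle f\rangle+O(\epsilon\ell).\tag{10}$$

The corrected variable $\tilde s=s-\epsilon\Lambda U_f$ thus obeys $\dot{\tilde s}=\epsilon X(\tilde s)+O(\epsilon^2\ell^3)$.

*Step 3: trapping.* The Jacobian of $X$ at $s_\ell$ has block rows $(\ell M_{11},\ell M_{12})$ and $(M_{21},M_{22})$, with bounded $M_{ab}$. By (8), $M_{11}$ is a negative diagonal matrix up to $O(1/\ell)$. By (A3), $M=M_{22}-M_{21}M_{11}^{-1}M_{12}$ is stable.

For deviations $(\Delta\psi,\Delta\chi)$, put $\xi=\Delta\psi+M_{11}^{-1}M_{12}\Delta\chi$. In the time $\epsilon t$, the linearized equations read

$$\xi'=\ell M_{11}\xi+O(|\xi|+|\Delta\chi|),\qquad\Delta\chi'=M\Delta\chi+O(|\xi|).$$

For large $\ell$, the sum of $|\xi|^2$ and a quadratic Lyapunov function of $M$ therefore decays at a rate bounded below independently of $\ell$. It is uniformly equivalent to the squared Euclidean norm.

Under (9), the nonlinear part of $X$ is $O(\ell\epsilon^{3/2})$. Initially $\tilde s-s_\ell=O(\epsilon\ell)$. It follows that $|s-s_\ell|=O(\epsilon\ell^3)=o(\epsilon^{3/4})$ on the whole interval.

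*Step 4: the coherent domain.* All lasers receive the same drive $\sum_kE_k(t-\ell)$. They therefore solve one nonautonomous ordinary differential equation,

$$\dot H=\epsilon F_1,\qquad\dot\theta=\Omega(H)+\epsilon F_2,\qquad\dot\varphi=\epsilon F_3 .$$

Scale the deviation of a laser in group 0 as $v=(\Delta H/\sqrt\epsilon,\Delta\theta,\Delta\varphi)$. By (9),

$$\dot v=\left[\sqrt\epsilon A_1+\epsilon A_2+O(\epsilon^{5/4})\right]v,$$

$$A_1=\begin{pmatrix}0&\partial_\theta F_1&\partial_\varphi F_1\\ \Omega'&0&0\\0&0&0\end{pmatrix},\qquad A_2=\begin{pmatrix}\partial_HF_1&0&0\\0&\partial_\theta F_2&\partial_\varphi F_2\\0&\partial_\theta F_3&\partial_\varphi F_3\end{pmatrix}.$$

The derivatives are taken at fixed drive and evaluated at $s_\ell$, so the matrices depend only on the angles $\theta_g$.

Substitute $v=(1+\sqrt\epsilon U)w$ with $U=U_{A_1}$. Only the last two entries of the first row of $U$ are nonzero, so $(A_1-\langle A_1\rangle)U=0$. The new term of order $\epsilon$ is therefore the commutator $[\langle A_1\rangle,U]$, whose mean vanishes. A second substitution, of order $\epsilon$ and again based on (10), gives

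$$\dot w=\left[\sqrt\epsilon\langle A_1\rangle+\epsilon\langle A_2\rangle+O(\epsilon^{5/4})\right]w.\tag{11}$$

Differentiation in $\theta$ shifts a laser against the delayed copy of its own group, and so acts as $\partial_\psi$ in the mean. Differentiation in $\varphi$ multiplies $Q$ by $-i$. Hence

$$\begin{aligned}\langle\partial_\theta F_1\rangle&=\partial_\psi G_0,&\langle\partial_\varphi F_1\rangle&=\tfrac12\mathrm{Im}(Y_0-W_0),\\ \langle\partial_\theta F_3\rangle&=\partial_\psi\Phi_0,&\langle\partial_\varphi F_3\rangle&=-\mathrm{Re}[(1-i\alpha)W_0].\end{aligned}$$

At fixed drive, the divergence of (3) is $-\epsilon[2\,\mathrm{Re}\,Q+\gamma(1+2pe^{2x})]$. Since $|dx\,dy|=|dH\,d\theta|/\Omega$, passing to $(H,\theta,\varphi)$ adds $(\Omega'/\Omega)\dot H$. This term has zero mean at $s_\ell$. Thus

$$\mathrm{tr}\langle A_2\rangle=-2\,\mathrm{Re}\,W_0-\gamma(1+2p).$$

By (8), $\langle A_1\rangle$ has the simple eigenvalues $0$ and $\pm i|\Omega'\partial_\psi G_0|^{1/2}$. Its left and right null vectors are $(0,0,1)$ and $(0,-\langle\partial_\varphi F_1\rangle/\langle\partial_\theta F_1\rangle,1)^{\mathsf T}$. The constant matrix in (11) therefore has a uniformly well-conditioned eigenbasis. Up to $O(\epsilon^{3/2})$, one eigenvalue is $\epsilon\lambda$, and the other two have real part $\epsilon(\mathrm{tr}\langle A_2\rangle-\lambda)/2$.

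By (A4), all three real parts are below $-b\epsilon$ for a fixed $b>0$. They dominate the remainder in (11), so $|d(t)|=O(\epsilon^{5/2}e^{-b\epsilon t/2})$. Both inequalities in (9) stay strict and consequently hold for all time.

*Step 5: incoherence.* We have $H_g=H_g^\circ+O(1/\ell)$ and $\dot\theta_g=\Omega_g^\circ+O(1/\ell)$ forever, which gives properties 2 and 3. By (10), long-time averages equal averages over independent angles, up to $o(1)$ as $T\to\infty$. Between different groups, the covariances of $|E|^2$ and of $y$ tend to zero while the variances stay positive. The visibility tends to $|c_gc_k|<\eta$. ∎

We find admissible configurations among strongly pulsating orbits. Let $x_\pm$ be the extrema of $x$. From $V(x_\pm)=H$ we have $e^{2x_+}\sim4H$ and $x_-=-2H+O(1)$. Define

$$K(\delta)=e^{-(1+i\alpha)\delta^2/4},\qquad J=\int_{\mathbb R}K(\delta)\,d\delta=\frac{2\sqrt\pi}{\sqrt{1+i\alpha}},\qquad B=c\,e^{-(1+i\alpha)x_-},$$

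$$I=\int_{\mathbb R}\mathrm{sech}^{1+i\alpha}\!\left(\frac{\sigma}{\sqrt2}\right)d\sigma=\sqrt{2\pi}\,\frac{\Gamma(\frac{1+i\alpha}2)}{\Gamma(1+\frac{i\alpha}2)}\ne0 .$$

**Lemma.** *As $H\to\infty$, we have $P\to\infty$, $P=O(\sqrt H)$, and*

$$Pc=e^{i\alpha x_+}[I+o(1)],\qquad Ph=e^{-(1+i\alpha)x_-}[J+o(1)].$$

*For $\psi=\pi+\Omega\delta$ with bounded $\delta$, we have $S^-/B\to K(\delta)$ in $C^1$. Moreover, $S^+=o(|c|)$ and $\partial_\delta S^+=O(\sqrt H)$.*

In particular $c\to0$, while $|B|$ grows exponentially in $H$.

*Proof.* Put the maximum at $t=0$. Since $\ddot x\le\frac12$, we have $x_+-x_-\le P^2/16$, so $P\to\infty$.

The rescaled pulse $x(\sigma e^{-x_+})-x_+$ converges locally uniformly to $\ln\mathrm{sech}(\sigma/\sqrt2)$, as its differential equation shows. On $-H\le x\le x_+-1$ we have $V\le H/2$, and hence $|y|\ge\sqrt H$. So $e^{x-x_+}=O(e^{-|\sigma|/3})$ until $x$ reaches $-H$. Also $\ddot x\geq\frac14$ for $x\le-1$, and $|y|\le\sqrt{2H}$ everywhere. These bounds give $P=O(\sqrt H)$.

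The part of the orbit with $x<-H$ contributes at most $Pe^{-H}$ to $\int e^xdt$. Hence the measure $e^{-i\alpha x_+}u\,dt$ on one period has bounded variation and concentrates at $t=0$. Its mass tends to $I$, which proves the formula for $c$.

Next let $K_H(t)=\exp\{-(1+i\alpha)[x(P/2+t)-x_-]\}$. On bounded $t$ intervals $\ddot x\to\frac12$, so $K_H\to K$ in $C^1$. While $e^{2x}\le\frac12$ we have $\frac14\le\ddot x\le\frac12$, so $K_H$ and $\dot K_H$ are $O((1+|t|)e^{-t^2/8})$. Elsewhere on the period they are $O(\sqrt He^{-2H})$. Dominated convergence gives the formula for $h$. The formula for $S^-$ follows from

$$PS^-=e^{-(1+i\alpha)x_-}\int u(t)K_H(t+\delta)\,dt .$$

In $S^+$, one of the two factors is always at least $P/5$ away from a pulse maximum. There $e^x=O(1/P)$, by monotonicity and the bound on $\int e^xdt$. Thus $S^+=O(P^{-2})$. Finally, the Cauchy-Schwarz inequality gives $|\partial_\delta S^+|\le\sqrt{1+\alpha^2}\max|y|$. ∎

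*Proof of Theorem 1.* Set $\gamma=0$. Laser 1 will serve as a pilot to which the optical carriers of all other groups lock. Fix $H_1$ so large that $|c_1|^2<\eta$ and

$$a_g:=\frac{|c_1J|}{m_g|I|}<1\qquad(g\ne1).$$

One further condition on $H_1$ is imposed below. All other energies are then taken large, and $o(1)$ refers to this limit.

For $g\ne1$, write $\psi_g=\pi+\Omega(H_g)\delta_g$. Since $\rho_g=e^{iC}c_1e^{-i\chi_g}+o(1)$, the Lemma gives, in $C^1$,

$$\frac{W_g}{m_ge^{iC}B_g}=K(\delta_g)-a_ge^{-i\hat\chi_g}+o(1),\qquad\frac{Y_g}{B_g}=o(1).\tag{12}$$

Here $\hat\chi_g$ is a shift of $\chi_g$, defined by $a_ge^{-i\hat\chi_g}=-c_1Je^{-i\chi_g-i\alpha x_{+,g}}/(m_gI)$. The limiting expression in (12) has a nondegenerate zero at

$$\delta_g^\circ=2\sqrt{\ln(1/a_g)},\qquad\hat\chi_g=\alpha(\delta_g^\circ)^2/4 .$$

We choose $C$ so that $-e^{iC}K(\delta_0^\circ)/J$ is real and positive. At any configuration approaching this zero, Eq. (5) and the Lemma then give

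$$Y_0=|c_0|\left[m|I|\,|K(\delta_0^\circ)/J|+o(1)\right],\qquad\text{so }\mathrm{Re}\,Y_0>0.\tag{13}$$

*The case $\alpha=0$.* Here $C=\pi$. Take $\chi_g=\pi$ for all $g\ne1$. Then all $W_g$ and $Y_g$ are real, so all $\Phi_g$ vanish. By (12), $G_g=0$ has a simple root near $\delta_g^\circ$ for each $g\ne1$. For the pilot, the equation reads

$$(S_1^--S_1^+)(\psi_1)=\rho_1(h_1-c_1),\qquad\rho_1=\sum_{k\ne1}m_kc_k .$$

The right side is small and positive, since $h_1\ge1/c_1>c_1$. The left side is even and vanishes at $\psi_1=0$, with second derivative $\langle(1+e^{2x})(\partial_\theta x)^2\rangle>0$. So there is a simple root, and (A1) and (A2) hold.

At this configuration $\partial_\chi G=0$, so eliminating $\psi$ has no effect on (A3). Row $g$ of the Jacobian has diagonal entry $-h_g[c_1+o(1)]$ and off-diagonal entries $o(h_g)$. Gershgorin's theorem gives (A3). Finally, $\lambda=-W_0$ and $W_0=Y_0>0$, which gives (A4).

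*The case $\alpha\ne0$.* Consider first the pilot with $\rho_1=0$, and write $\psi_1=\pi+\Omega(H_1)\delta_1$. Choose a fixed interval in $\delta_1\ge1$ on which $\arg K$ changes by $3\pi$. On it, $-2G_1/|B_1|$ approaches $\mathrm{Re}[e^{i(C+\arg B_1)}K(\delta_1)]$ in $C^1$ as $H_1$ grows, uniformly in $C$.

We can therefore fix $H_1$ so that, for every $C$, $G_1$ has a simple zero. At this zero $W_1$ is large and nearly imaginary, so $\Phi_1=\nu\ne0$. The actual $\rho_1$ is $o(1)$ in $C^1$. Hence the zero persists, and $\Phi_1=\nu+o(1)$ in $C^1$ as a function of $\chi$.

The remaining conditions in (A1) are

$$W_g=\mathrm{Re}\,Y_g+i(\Phi_1+\alpha\,\mathrm{Re}\,Y_g),\qquad g\ne1.\tag{14}$$

Divide by $m_ge^{iC}B_g$. By (12) and the implicit function theorem, there is a solution near the limiting zero, and it depends continuously on the energies. At this solution,

$$\partial_\delta W_g=|\partial_\delta W_g|\,[e^{i\zeta_g}+o(1)],\qquad\partial_\chi W_g=-\frac{2i+o(1)}{(1+i\alpha)\delta_g}\,\partial_\delta W_g,$$

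where $\zeta_g=\arg[-e^{iC}B_g(1+i\alpha)K(\delta_g^\circ)]$ and $|\partial_\delta W_g|$ is of order $|B_g|$.

Now $\arg B=\alpha(x_+-x_-)+\arg I+o(1)$ is continuous and unbounded in $H$. We can thus choose arbitrarily large energies with $\zeta_g=0$ for $g\ge2$. We let $H_0$ range over an interval on which $\zeta_0$ passes between $-\pi/4$ and $\pi/4$ and stays within these values. Then (A2) holds.

On the constraint $G_g=0$ we have, to leading order, $dW_g=i\,d\Phi_g$. Dividing by $\partial_\delta W_g$ and taking imaginary parts gives the diagonal entry of row $g$ in (A3):

$$-\frac{2|\partial_\delta W_g|}{(1+\alpha^2)\,\delta_g\cos\zeta_g}\,[1+o(1)].$$

The off-diagonal entries of this row are $o(|B_g|)$, so (A3) follows from Gershgorin's theorem.

It remains to check (A4). By (14), $W_0\to i\nu$ and $Y_0\to0$. Also $\partial_\psi\Phi_0/\partial_\psi G_0=-2(\tan\zeta_0-\alpha)+o(1)$. Equation (7) therefore gives

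$$\lambda=-\alpha\nu-\nu(\tan\zeta_0-\alpha)+o(1)=-\nu\tan\zeta_0+o(1).$$

So $\lambda+\mathrm{Re}\,W_0$ changes sign on our interval, and $\lambda=-\mathrm{Re}\,W_0$ for some $H_0$. Since $\mathrm{Re}\,W_0=\mathrm{Re}\,Y_0>0$ by (13), condition (A4) holds. In both cases the Proposition completes the proof. ∎

The chimeras at $\alpha=0$ do not require a stable synchronous continuous wave. Any such wave has frequency $O(\epsilon)$, so $Q=Ze^{iC}+O(\epsilon\ell)$, which is close to $-Z$. Its transverse linearization has trace close to $\epsilon[2Z-\gamma(1+2p)]$. This is positive for small $\gamma$, so the wave is unstable.

We now turn to random initial conditions, where the coherent domain consists of lasers that stop pulsating.

*Proof of Theorem 2.* Complex conjugation allows us to assume $\alpha>0$. Near the origin, the free oscillator has smooth area-preserving normal coordinates [16]:

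$$z=x-iy+\text{higher-order terms},\qquad\dot z=i\Omega z,\qquad\Omega=1-|z|^2/6+O(|z|^4).$$

Put $r_j=\ell(1-\Omega_j)$, which is close to $\ell H_j/3$. We work where all $r_j\le e^{2L}$. Below, $O_\ell$ marks bounds that may depend on $\ell$.

Since $\ell\in2\pi\mathbb N$, we have $z_k(t-\ell)=e^{ir_k}z_k(t)+O_\ell(\epsilon)$. Expanding (3) gives $\dot z_j=i\Omega_jz_j+\epsilon f_j+O_\ell(\epsilon^2)$, with

$$f_j=\sum_k\mathrm{Re}\,q_{jk}+(\mu_j+i\sigma_j)z_j+\sigma_j'z_j^*+\sum_kb_{jk}\mathrm{Re}(e^{ir_k}z_k)+O(\ell^{-1}),\tag{15}$$

$$q_{jk}=ie^{i(\varphi_k-\varphi_j)},\qquad b_{jk}=\mathrm{Re}[(1+i\alpha)q_{jk}],\qquad2\mu_j=-\sum_kb_{jk}-\gamma(1+2p).$$

The value of $2\mu_j$ is the divergence of the perturbation in the $(x,y)$ plane, which the coordinate change preserves. The coefficients $\sigma_j$ (real) and $\sigma_j'$ are smooth functions of the phases. At equal phases, $b_{jk}=-\alpha$ and $2\mu_j=-\alpha/2$.

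*Step 1: optical phases.* In the time $\epsilon t$, and up to $O(\ell^{-1/2})$, the phases obey

$$\varphi_j'=\mathrm{Im}[(\alpha+i)Re^{-i\varphi_j}],\qquad R=\sum_ke^{i\varphi_k}.\tag{16}$$

Synchrony is exponentially attracting, with transverse rate $\alpha Z$. Attraction to synchrony in this model is classical [17]. For completeness, we show that its basin has full measure, using Rantzer's density method [18].

The divergence of (16) is $\alpha(Z-|R|^2)$. The product $\Pi=\prod_{j<k}|e^{i\varphi_j}-e^{i\varphi_k}|$ satisfies $(\ln\Pi)'=-\frac12\alpha(Z-1)|R|^2$. Choose $2/Z<\beta<2/(Z-1)$. Since $|R|\le Z$, the measure $\Pi^{-\beta}d\varphi$ expands at a uniformly positive rate.

This measure is finite away from full synchrony. Indeed, near a collision of $n\le Z-1$ phases, the inequality of arithmetic and geometric means bounds the singular factor by

$$\frac1n\sum_j\prod_{k\ne j}|e^{i\varphi_j}-e^{i\varphi_k}|^{-\beta n/2},$$

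and $\beta n/2<1$. The complement of the basin is forward invariant and has finite measure, so its measure is zero.

Fix a small $\eta_1>0$. With probability at least $1-\eta/2$, the initial phases lie in a compact subset of the basin. For large $\ell$, the true phases are then within $\eta_1$ of synchrony for all $\epsilon t\ge t_*$. The time $t_*$ does not depend on $L$.

*Step 2: pulsating lasers.* For large $L$, with probability at least $1-\eta/2$, the numbers $\ln(\ell H_j(0))$ differ from each other and from zero by at least $\sqrt L$. Call a laser *quiet* if it belongs to $\mathcal S$, and *active* otherwise.

We continue the solution as long as the following bounds hold:

- quiet lasers have $r_j\le e^{-\sqrt L/2}$;
- active lasers have $e^{\sqrt L/2}\le r_j\le e^{2L}$;
- the values $r_j$ of any two active lasers differ by a factor of at least two.

Under these bounds, an active laser is detuned from every other laser by at least $1/\ell$.

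For active $j$, insert (15) into $d|z_j|^2/dt$. The monomials $z_j^*$, $z_j^*z_k^*$ and $z_j^*z_k$ with $k\ne j$ rotate at frequencies of modulus at least $1/\ell$. Their coefficients and frequencies have time derivatives $O_\ell(\epsilon)$. Integrating them by parts gives

$$\frac d{dt}\left[\ln|z_j|^2+O_\ell(\epsilon)\right]=\epsilon\left[2\mu_j-\alpha\cos r_j+O(\ell^{-1/2})\right].\tag{17}$$

Until $\epsilon t=t_*$, each active $r_j$ therefore changes by a factor bounded independently of $L$. Afterwards, the right side of (17) is

$$-\epsilon\alpha\left[\tfrac12+\cos r_j+O(\eta_1)+O(\ell^{-1/2})\right].$$

It is positive near odd multiples of $\pi$ and negative near even multiples. Each active $r_j$ is thus trapped in an interval of length at most $4\pi$. For large $L$, the bounds on active lasers remain strict.

*Step 3: quiet lasers.* For quiet $j$, let $f_j^0$ be the full function $f_j$ with all quiet $z_k$ set to zero. It is a sum of smooth functions, each involving at most one active angle. Its frequencies are $0$ and the multiples $n\Omega_k$ for active $k$. All of them are at least $1/\ell$ away from $\Omega_j$.

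Termwise division of the Fourier series gives $U_j=O_\ell(1)$ with

$$\dot U_j=i\Omega_jU_j+f_j^0+O_\ell(\epsilon).$$

Put $w_j=z_j-\epsilon U_j$ and $\mathcal N=\sum_{j\in\mathcal S}|w_j|^2$. Remove the terms $w_j^*w_k^*$ and their conjugates from $\dot{\mathcal N}$ by a correction of size $O(\epsilon\mathcal N)$. The corrected quantity satisfies

$$\dot{\mathcal N}=\epsilon\Big[\sum_{j\in\mathcal S}2\mu_j|w_j|^2+\sum_{j,k\in\mathcal S}b_{jk}\mathrm{Re}(w_j^*e^{ir_k}w_k)+O(\ell^{-1/2}\mathcal N)\Big]+O_\ell(\epsilon^2\sqrt{\mathcal N}).$$

Until $\epsilon t=t_*$, it grows by a factor bounded independently of $L$, up to an error that vanishes with $\epsilon$. Afterwards the bracket equals $-\frac\alpha2\mathcal N-\alpha|\sum w_j|^2$, up to a small multiple of $\mathcal N$. It is therefore at most $-\alpha\mathcal N/4$.

All bounds assumed in Step 2 consequently hold forever, and eventually $z_j=O_\ell(\epsilon)$ for every quiet laser. Properties 2 and 3 follow.

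*Step 4: exact synchronization.* Two quiet lasers receive the same drive. At late times their difference satisfies

$$\Delta\dot z=i\Delta z+\epsilon\left[(-\tfrac\alpha4+i\sigma)\Delta z+\sigma'\Delta z^*+\sigma''\Delta\varphi\right],$$

$$\Delta\dot\varphi=\epsilon\left[-\alpha Z\Delta\varphi+\mathrm{Re}(\sigma'''\Delta z)\right].$$

The coefficients are constants, $\sigma$ is real, and the errors are $\epsilon\,O(\eta_1+\ell^{-1/2})(|\Delta z|+|\Delta\varphi|)$.

In the derivative of $|\Delta z|^2+\Delta\varphi^2$, the terms $\Delta z^2$ and $\Delta z\,\Delta\varphi$ and their conjugates rotate at frequencies $\pm2$ and $\pm1$. An $O(\epsilon)$ correction of this quadratic form removes them. The remaining terms are negative definite, which proves property 1.

Finally, $|\mathcal S|$ is binomially distributed with parameter $\frac12$. The excluded sizes $0$, $1$ and $Z$ have total probability $(Z+2)2^{-Z}$. ∎

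In conclusion, the globally coupled Lang-Kobayashi network has permanent chimeras of every composition, from three lasers upward and for every value of $\alpha$. They arise because the pulsation frequency depends on the pulsation energy, so that the delay can pin different lasers to different energies. This dependence is present at $\alpha=0$. The disappearance of chimeras at small $\alpha$ reported in Ref. [8] is therefore a property of the regime studied there, and does not extend to the model as a whole. For $\alpha\ne0$, the random ensemble of Theorem 2 yields a chimera with probability above $0.99$ for twelve lasers.

Both theorems are asymptotic in $T$ and concern the noise-free equations. The threshold $T_0$ is not estimated and will be very large for the deep pulses of Theorem 1. The lasers share a mean optical frequency; the pulsation frequencies are what split. We do not claim that these states are chaotic, and a proof for the chaotic chimeras simulated at $T=392$ [8] remains open.

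---

[1] Y. Kuramoto and D. Battogtokh, Nonlin. Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] G. C. Sethia and A. Sen, Phys. Rev. Lett. **112**, 144101 (2014).

[4] A. Yeldesbay, A. Pikovsky, and M. Rosenblum, Phys. Rev. Lett. **112**, 144103 (2014).

[5] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201 (2011).

[6] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).

[7] C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[8] F. Böhm, A. Zakharova, E. Schöll, and K. Lüdge, Phys. Rev. E **91**, 040901(R) (2015); arXiv:1412.0957.

[9] A. Röhm, F. Böhm, and K. Lüdge, Phys. Rev. E **94**, 042204 (2016); arXiv:1606.07685.

[10] J. Shena, J. Hizanidis, V. Kovanis, and G. P. Tsironis, Sci. Rep. **7**, 42116 (2017).

[11] J. D. Hart, K. Bansal, T. E. Murphy, and R. Roy, Chaos **26**, 094801 (2016).

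[12] G. L. Oppo and A. Politi, Z. Phys. B **59**, 111 (1985).

[13] D. Pieroux, T. Erneux, and K. Otsuka, Phys. Rev. A **50**, 1822 (1994).

[14] B. Fiedler, A. López Nieto, R. H. Rand, S. M. Sah, I. Schneider, and B. de Wolff, J. Differential Equations **268**, 5969 (2020).

[15] C. Bick, J. Nonlinear Sci. **27**, 605 (2017).

[16] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, Berlin, 1971).

[17] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).

[18] A. Rantzer, Syst. Control Lett. **42**, 161 (2001).
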